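# Topological and homological properties of the orbit space of an arbitrary compact linear Lie group: splitting and purity

Claude

*Autonomous unpublished manuscript*

MSC 22C05, 22E47, 57S15

We ask when the orbit space of a compact linear group is a topological or a homology manifold, with no assumption on the group. We show that this happens exactly when the group and its Lie algebra satisfy two explicit generation conditions and the orbit space has no homological singularities of codimension at most $C$, where $C$ is an absolute constant. The main tool is a topological splitting theorem for orbit spaces of reducible groups.

**Key words:** compact linear group, orbit space, homology manifold.

## 1. Introduction

Let $V$ be a Euclidean space and $G\subset\mathbf O(V)$ a compact group with identity component $G^0$ and Lie algebra $\mathfrak g$. We want to know when $V/G$ is a topological manifold, and when it is a homology manifold (over $\mathbb Z$, without boundary).

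**Definition.** A *rotation* is an orthogonal operator whose fixed subspace has codimension $2$. The *Poincaré group* is the binary icosahedral group acting on $\mathbb H$ by left multiplication.

For finite groups the answer is due to Mikhailova and Lange [1–3].

**Theorem 1.1** ([3]). *Let $G$ be finite. Then $V/G$ is a homology manifold if and only if $G$ is the direct product of a group generated by rotations and some Poincaré groups, acting in pairwise orthogonal subspaces.*

Styrt treated groups with commutative $G^0$ [4, 5]; see also [6] for tori. He also studied groups with $\mathfrak g\cong\mathfrak{su}_2$ [7] and irreducible simple groups of classical type [8]. Here $G$ is arbitrary.

Let $\pi\colon V\to V/G$ be the projection and $S(V)$ the unit sphere. For $v\in V$ put
$$N_v=(\mathfrak gv)^\perp,\qquad M_v=N_v\cap(N_v^{G_v})^\perp,\qquad d(v)=\dim M_v/G_v .$$
Near $\pi(v)$ the orbit space looks like $N_v/G_v=N_v^{G_v}\times M_v/G_v$, and $d(v)$ is the codimension of the stratum through $\pi(v)$. We say that $V/G$ has *no boundary* if $d(v)\ne1$ for all $v$. We call $v$ *tame* if $M_v/G_v$ is a homology manifold. Equivalently, $V/G$ is a homology manifold near $\pi(v)$.

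For $g\in G$ and $\xi\in\mathfrak g$ put
$$\omega(g)=\operatorname{rk}(1-g)-\operatorname{rk}(1-\operatorname{Ad}g),\qquad \omega(\xi)=\operatorname{rk}\xi-\operatorname{rk}\operatorname{ad}\xi .$$
The first function comes from [4, 5]. Consider the following conditions:

- **(a)** $\mathfrak g$ is spanned by the elements $\xi$ with $\omega(\xi)\le6$;
- **(b)** $G$ is generated by $G^0$ and the elements $g$ with $\omega(g)\le4$;
- **(c$_k$)** every vector $v$ with $d(v)\le k$ is tame.

The main result is a purity theorem. Under (a) and (b), singularities can occur only if some of them occur in bounded codimension.

**Theorem 1.2.** *There is an absolute constant $C$ such that, for every compact linear group $G\subset\mathbf O(V)$, the following are equivalent:*

1. *$V/G$ is a homology manifold;*
2. *conditions (a), (b) and (c$_C$) hold;*
3. *$V/G$ is homeomorphic to a vector space, or $V=\mathbb H$ and $G$ is the Poincaré group.*

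*For groups with commutative $G^0$ one can take $C=8$.*

Some local condition is needed, since the scalar circle on $\mathbb C^3$ satisfies (a), (b) and (c$_4$).

**Definition.** A closed subgroup $H\subset G$ with Lie algebra $\mathfrak h$ is *elementary* if there is $v\in V^H$ with $\mathfrak g_v=\mathfrak h$ such that $H$ acts on $N_v\cap(N_v^H)^\perp$ faithfully as one of the following *models*:

- a nontrivial finite group of rotations of $\mathbb R^2$;
- the Poincaré group on $\mathbb H$;
- a circle on $\mathbb C^2$ with both weights nonzero;
- the scalar group $\mathbf{Sp}_1$ on $\mathbb H^2$.

Suppose that $V=U\oplus W$ is an invariant orthogonal decomposition. An elementary subgroup is *mixed* if it acts nontrivially on both $U$ and $W$. For $u\in U$ let $M'_u$ be the analogue of $M_u$ for the representation in $U$. The *wall* $F\subset S(U)$ consists of those $u$ for which $G_u$ contains an elementary subgroup acting nontrivially on both $M'_u$ and $W$.

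The next theorem does not assume that $V/G$ is a homology manifold.

**Theorem 1.3.** *Suppose that $V/G$ has no boundary and that there is a mixed elementary subgroup. Then $|u|^2-|w|^2\colon V/G\to\mathbb R$ is a topologically trivial fibration, and*
$$V/G\cong N_s/G_s .$$
*If $G$ is transitive on $S(U)$, then $s\in S(U)$ is arbitrary. Otherwise $F\neq\varnothing$, and $s$ lies on the unique orbit in $S(U)$ farthest from $F$.*

For example, take $\mathbf O_2$ on $\mathbb R^2\oplus\mathbb R^4=(\mathbb R^2)^3$. Then $G_s$ is generated by one rotation of $N_s$, so the cone over $\mathbb{CP}^2/\mathrm{conj}$ is $\mathbb R^5$, as in the Kuiper–Massey theorem. In general, the reducible case comes down to a single slice.

**Theorem 1.4.** *Suppose that $G$ is not the direct product of a subgroup of $\mathbf O(U)$ and a subgroup of $\mathbf O(W)$. Then $V/G$ is a homology manifold if and only if it has no boundary, there is a mixed elementary subgroup, and the vector $s$ is tame.*

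Repeating this step leads to irreducible groups. Those not covered by [3–5] have bounded size.

**Theorem 1.5.** *There is an absolute constant $C_0$ with the following property. If $G$ is irreducible, $G^0$ is not commutative, and (a), (b), (c$_8$) hold, then $\dim V\le C_0$. In particular, this applies when $V/G$ is a homology manifold.*

We shall see that $C=\max(8,C_0)$ works. We do not compute $C_0$, and we do not list the groups below this bound.

Theorem 1.3 is proved in §3.1. Theorem 1.4 and the implications $1\Rightarrow2$ and $1\Rightarrow3$ of Theorem 1.2 are proved in §3.2; the implication $3\Rightarrow1$ is clear. Theorem 1.5 is proved in §3.4, and the implication $2\Rightarrow1$ in §3.5.

## 2. Notation and auxiliary facts

### 2.1. Estimates from linear algebra

The first lemma is in the spirit of the dimension estimates of [9].

**Lemma 2.1.** *Let $\mathfrak k$ be a simple ideal of a compact Lie algebra $\mathfrak g$, and $A$ a unitary $\mathfrak g$-module with $A^{\mathfrak k}=0$. Let $a\in\mathfrak k$ be the component of $\xi\in\mathfrak g$. Then every eigenspace of $\xi$ in $A$ has codimension at least*
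$$\dim A\cdot\frac{\operatorname{rk}\operatorname{ad}a}{2\dim\mathfrak k}.$$

*Proof.* Passing to the eigenspaces of $\xi-a$, we may assume $\xi=a$. Choose a Cartan subalgebra containing $a$. Let $\Phi$, $r$, $h$ be the root system, the rank and the Coxeter number.

Fix an eigenvalue $t$. Let $O$ be a Weyl orbit of nonzero weights and $O'=\{\lambda\in O:\lambda(a)\ne t\}$. Let $c(\lambda,\alpha)$ be the squared cosine of the angle between $\lambda$ and $\alpha$. Its mean over a Weyl orbit, in either variable, is $1/r$. If $\alpha\in\Phi$, $\alpha(a)\ne0$ and $c(\lambda,\alpha)\ne0$, then $\lambda$ or $s_\alpha\lambda$ lies in $O'$. Hence $\sum_{\lambda\in O'}c(\lambda,\alpha)\ge|O|/2r$. Summing over the roots with $\alpha(a)\neq0$ gives
$$|O'|\,|\Phi|\ge\tfrac12|O|\operatorname{rk}\operatorname{ad}a .$$

Since $A^{\mathfrak k}=0$, the zero weight space embeds in the sum of the weight spaces of the simple roots. There are $h$ times as many roots of a given length as simple roots of that length. So the nonzero weights account for at least the fraction $h/(h+1)=|\Phi|/\dim\mathfrak k$ of $\dim A$. ∎

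For a skew-Hermitian operator $a$ on $\mathbb C^n$, let $p_a(t)$ be the multiplicity of the eigenvalue $it$, divided by $n$. Put $\sigma(a)=1-\|p_a\|^2$, using the $\ell^2$-norm. Then $\sigma(a)\ge1-\max p_a$, so $\sigma(a)\ge1/n$ unless $a$ is scalar.

For an element of a classical compact Lie algebra, $p_a$ and $\sigma(a)$ refer to the natural complex module. A *quadratic* module is a nontrivial irreducible constituent of a product of two factors, each natural or dual to natural. By Weyl's formula, a nontrivial irreducible module of dimension $O(n^2)$ is natural, dual to natural, or quadratic once $n$ is large.

**Lemma 2.2.** *Let $\mathfrak k$ be simple and classical with natural module $\mathbb C^n$, and let $0\ne a\in\mathfrak k$. Every eigenspace of $a$ in a quadratic module $A$ has codimension at least $(1-O(1/n))\,\sigma(a)\dim A$. Moreover, $\operatorname{rk}\operatorname{ad}a=(1+O(1/n))\,\sigma(a)\dim\mathfrak k$.*

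*Proof.* Let $ix_1,\dots,ix_n$ be the eigenvalues. Fix a sign and a number $t$, and let $P$ count the ordered pairs $(j,k)$ with $x_j\pm x_k\ne t$. By Cauchy–Schwarz, $P\ge n^2\sigma(a)\ge n$. The first inequality is an equality in the count for the kernel of $\operatorname{ad}a$.

For the sign $+$, let $e$ be the number of indices with $2x_j\neq t$. All pairs containing exactly one such index are counted in $P$, and so are at least half of the pairs containing two. Hence $e\le2P/n$. The codimensions in $\mathfrak{gl}_n$, $S^2$ and $\Lambda^2$ are $P$, $(P+e)/2$ and $(P-e)/2$. Removing a trivial summand changes them by at most $1$. ∎

### 2.2. Representations of compact groups

We use the slice theorem [10] freely. A product is a homology manifold if and only if its factors are. If a cone is a homology manifold, its base has the homology of a sphere of the same dimension [3]. We also need the following known results.

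**Theorem 2.1.**

1. (Armstrong [11]) *If $G$ acts smoothly on a simply connected manifold $Y$, then $\pi_1(Y/G)$ is the quotient of $G$ by the subgroup generated by $G^0$ and all stabilizers.*
2. (Kwun [12]) *Any two open cone neighbourhoods of a point are homeomorphic.*
3. (Mayer [13]) *Every closed $G$-manifold has a smooth invariant function $\chi$ with finitely many critical orbits and the following normal form. Near a critical orbit $Gu$ the manifold is $G\times_{G_u}(N^+\oplus N^-)$, the group $G_u$ acts trivially on $N^-$, and $\chi=\chi(u)+|x^+|^2-|x^-|^2$.*
4. (Soul orbit theorem) *Let $F\subset S(V)$ be the preimage of a nonempty union of faces of $S(V)/G$, that is, of closures of strata of codimension $1$. The distance $\delta$ from $F$ attains its maximum on exactly one orbit. At any other point outside $F$, the derivative of $\delta$ along a shortest geodesic to this orbit is positive.*

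Part 4 is evident if $\dim S(V)/G=1$. Otherwise it follows from the concavity of the distance to a face in positive curvature, which is due to Perelman; see [14, §4] and [15].

For small $x\in N_u$ we have $G_{u+x}=(G_u)_x$, and the slice module of $G$ at $u+x$ is that of $G_u$ at $x$. Since $V\cong N_u\oplus\mathfrak g/\mathfrak g_u$, the functions $\omega$ of the slice are the restrictions of those of $G$.

Let $H\subset G_u$ be closed, with centralizer $Z$ in $G$. From $(\mathfrak gu)^H=\mathfrak g^Hu$ we get the following principle.

> **(2.1)** A nonempty $Z$-invariant Zariski open subset of $V^H$ contains vectors $u+x$ with $x\in N_u^H$ arbitrarily small.

Apply this to the set $\{v\in V^H:\mathfrak g_v=\mathfrak h\}$, on which the $H$-module $N_v$ is constant. It shows that *a subgroup of $G_u$ is elementary for $G$ if and only if it is elementary for the slice at $u$.*

For $\xi\in\mathfrak g_v$ we have
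$$\dim M_v-\dim G_v=\omega(\xi)+\dim M_v^\xi-\dim\mathfrak g_v^\xi .\tag{2.2}$$
If $G_v$ is minimal among the stabilizers of vectors in $V^\xi=\ker\xi$, then $M_v^\xi=0$. Both statements also hold for $g\in G_v$ in place of $\xi$.

The next lemma is a variant of Wilking's isotropy lemma [14]. The representation in it need not be faithful.

**Lemma 2.3.** *Let $H\subset G$ be closed and $0\ne V^H\ne V$. If $G$ is not transitive on $S(V)$, then $H$ acts nontrivially on $M_u$ for some nonzero $u\in V^H$.*

*Proof.* Take $0\neq u\in V^H$ and suppose that $H$ is trivial on $N_u$. By intransitivity there is a nonzero $y\in N_u\subset V^H$ orthogonal to $u$. The expression $\langle\xi y,\eta u\rangle=-\langle y,\xi\eta u\rangle$ is symmetric in $\xi,\eta\in\mathfrak g$. So it defines an $H$-invariant symmetric form on $\mathfrak gu\supset(V^H)^\perp$.

This form has an eigenvector $z\in(V^H)^\perp$, say $\langle\xi y,z\rangle=c\langle\xi u,z\rangle$ for all $\xi$. Then $z\in N_{y-cu}$, so $y-cu$ is the required vector. ∎

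**Lemma 2.4.** *Suppose that $V/G$ has no boundary.*

1. *The principal stabilizer is trivial. Hence $G_v$ is faithful on $M_v$, and $d(v)=\dim M_v-\dim G_v$.*
2. *Every $g\in G$ fixes a vector $v$ with $d(v)\le\omega(g)$. Every nonzero $\xi\in\mathfrak g$ kills a vector $v$ with $d(v)\le\omega(\xi)-1$. In particular, $\omega(g)\ge0$ and $\omega(\xi)\ge4$.*

*Conversely, if $G$ is connected and $\omega(\xi)\ge4$ for all $\xi\ne0$, then $V/G$ has no boundary.*

*Proof.* We claim that there is boundary whenever a closed subgroup $H$ acts nontrivially on $V$ but trivially on $N_x$ for some $x\in V^H$. If $G$ is transitive on $S(V)$, then $d(0)=1$. Otherwise take $u$ from Lemma 2.3. By (2.1) the representation in $M_u$ satisfies the same hypothesis, and induction on the dimension applies. This proves part 1. Part 2 follows from (2.2), because $\omega(\xi)$ is even and $d(v)\ge2$ when $G_v\neq1$.

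For the converse, (2.2) shows that the principal stabilizer is finite. Suppose $d(v)=1$. If $G_v$ is infinite, it is transitive on $S(M_v)$ with finite stabilizers. Then $\dim M_v=\dim G_v+1\in\{2,4\}$, and $\omega=2$ on $\mathfrak g_v\setminus0$. If $G_v$ is finite, it contains a reflection of $N_v$. This is impossible, since $G$ preserves the orientations of $V$ and $\mathfrak g$. ∎

Suppose that $G^0$ is a torus and there is no boundary. Write $V=V^{G^0}\oplus\mathbb C^n$ with $\mathfrak g\subset\mathbb R^n$ acting diagonally. Then $\omega(\xi)$ is twice the number of nonzero coordinates of $\xi$. So the images $\bar e_i$ of the basis vectors in $R=\mathbb R^n/\mathfrak g$ are nonzero. Put $i$ and $j$ in the same *class* if $\bar e_i$ and $\bar e_j$ are proportional. The following is Styrt's reduction [4, §8].

**Lemma 2.5.** *Let $K$ be the torus whose Lie algebra is spanned by the elements with $\omega(\xi)=4$, and suppose $K\neq1$. Then $V/K$ is $G$-equivariantly homeomorphic to a representation $V'$, with the origins corresponding. Moreover, $\dim V'\ge3$, and $V'$ is reducible if $\dim V'=4$.*

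*Proof.* We have $K=\prod K_I$, over the classes $I$ with $|I|\ge2$. After conjugating some coordinates, $K_I$ is the kernel of a monomial $z^a$, with all $a_i>0$, on the diagonal torus of $\mathbb C^I$. Put $\mu(z)(\xi)=\sum\xi_i|z_i|^2$. On a fibre of $\mu$ the vector $(|z_i|^2)$ runs along a ray, on which $|z^a|$ grows from $0$ to $\infty$. So $(\mu,z^a)$ is a homeomorphism $\mathbb C^I/K_I\to\mathfrak k_I^*\oplus\mathbb C$.

The group $G$ permutes the spaces $\mathbb C^I$. If $a=(1,1)$, our map consists of all traceless invariant quadratic forms. Otherwise the weights of $K_I$ are distinct up to sign, so the normalizer permutes the coordinate lines. In both cases the induced action is linear. If $\dim V'=4$, then $V'$ has an invariant subspace $\mathbb R^3$ or $\mathbb C$. ∎

## 3. Proofs of the results

### 3.1. Splitting off a line

In this subsection $V=U\oplus W$, there is no boundary, and there is a mixed elementary subgroup $H$.

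**Lemma 3.1.** *If $G$ is not transitive on $S(U)$, then $F/G$ is a nonempty union of faces of $S(U)/G$.*

*Proof.* We first show, by induction on $\dim W$, that some mixed elementary subgroup fixes a nonzero vector of $U$.

Suppose $U^H=0$, and choose $w\in W^H$ with $\mathfrak g_w=\mathfrak h$. Then $U$ is a submodule of the model of $H$. The group $H$ is transitive on the sphere of every proper nonzero submodule of its model, so $U$ is the whole model. Hence $H$ is trivial on $N_w\cap W$, and $w\ne0$.

If $G$ is not transitive on $S(W)$, Lemma 2.3 gives a nonzero $w_0\in W^H$ such that $H$ is nontrivial on $N_{w_0}\cap W$. Apply the induction hypothesis to $G_{w_0}$ acting on $U\oplus(N_{w_0}\cap W\cap w_0^\perp)$.

Now let $G$ be transitive on $S(W)$. The stationary subalgebra is $\mathfrak h$, and $\mathfrak g$ is faithful on $W$. The classification of transitive actions on spheres leaves four cases. In the first three, the inequality $\omega\ge4$ forces each of the named ideals to act nontrivially on $U$.

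- $\mathfrak g=\mathbb R$, $\dim W=2$, and $H$ is finite. The Poincaré group is perfect and cannot act nontrivially on a plane. So $U=\mathbb R^2$, and $G$ is transitive on $S(U)$, a contradiction.
- $\mathfrak g$ has an ideal $\mathfrak{su}_2$, $\dim W\le4$, and $\dim H\le1$. Here $\dim U\in\{2,4\}$, and intransitivity gives $U=\mathbb R^3\oplus\mathbb R$. The group $H$ is connected or perfect, so it fixes the line, a contradiction.
- $\mathfrak g=\mathfrak{su}_2\oplus\mathfrak{su}_2$, $\dim W=4$, and $\mathfrak h$ is the diagonal. Since $U|_H=\mathbb H^2$, the module $U$ is the sum of the standard modules of the two ideals. The first factor of $G^0$ is then a mixed elementary subgroup, and it fixes the second summand.
- $\mathfrak g=\mathfrak{su}_3$ or $\mathfrak{sp}_2$, and $H=\mathbf{Sp}_1$. The involution of $H$ acts on $U$ as $-1$, so it centralizes $\mathfrak g$. This fails for the stabilizer of $w$ in $\mathbf{SU}_3$ or $\mathbf{Sp}_2$.

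This proves the claim. Lemma 2.3, applied to $U$, now gives $F\ne\varnothing$.

By the slice theorem, $F$ is a closed union of strata. Let $u\in F$. If $G_u$ is transitive on $S(M'_u)$, then $u$ lies over a stratum of codimension $1$. Otherwise the wall for $G_u$ on $M'_u\oplus W$ is nonempty. Then $u$ is a limit of points $u'\in F$ with $\dim M'_{u'}<\dim M'_u$, and we repeat the argument. ∎

Let $s$ be as in Theorem 1.3.

**Lemma 3.2.** *There are a continuous invariant function $f$ and a smooth invariant vector field $Z$ on $S(U)$ with the following properties.*

1. *The function $f$ is maximal exactly on $Gs$ and strictly increases along nonconstant trajectories of $Z$.*
2. *The zeros of $Z$ are $Gs$ and finitely many orbits in $F$.*
3. *Near each of the latter orbits, in coordinates as in Theorem 2.1(3), we have $f=f(u)+|x^+|^2-|x^-|^2$ and $Z=(x^+,-x^-)$.*

*Proof.* In the transitive case take $f=0$ and $Z=0$. Otherwise let $\chi$ and $\delta$ be as in Theorem 2.1. For $x\notin F$, the right derivative $Z\delta(x)$ is the minimum of $\langle Z(x),\dot\gamma\rangle$ over the shortest geodesics $\gamma$ from $F$ to $x$. So the condition $Z\delta>0$ is open and convex. A partition of unity and averaging give an invariant field $Z_1$ with $Z_1\delta>0$ outside $F\cup Gs$.

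Let $u\in F$, and let $Z$ be an invariant field near $Gu$ with $\langle\nabla_zZ,z\rangle>0$ for all nonzero $z\in M'_u$. We claim that $Z\delta(x)>0$ for $x\notin F$ near $u$. Indeed, $\dot\gamma(0)$ is orthogonal to the stratum of $\gamma(0)$, while $Z$ is tangent to all strata. Therefore
$$\langle Z(x),\dot\gamma\rangle=\int_\gamma\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle .$$
Every vector tangent to the stratum at $u$ extends to a smooth field tangent to all strata. So, as $x\to u$, all limits of $\dot\gamma$ lie in the normal space $M'_u$. This proves the claim.

If $u$ is critical for $\chi$, the claim applies to $(x^+,-x^-)$, because $N^-$ is tangent to the stratum. Otherwise it applies to the gradient of $\chi+c\operatorname{dist}^2(\cdot,Gu)$ for large $c$. Patch these fields. For small $\eta$ we obtain a field $Z_0$ on $\{\delta<4\eta\}$ such that:

- $Z_0\delta>0$ outside $F$;
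- $Z_0\chi>0$ outside the critical orbits lying in $F$;
- $Z_0$ has the required form near those orbits.

Patch $Z_0$ and $Z_1$ over $\{2\eta<\delta<3\eta\}$ to get $Z$. Put $f=\max(\delta,\eta)+\varepsilon\rho\chi$, where the smooth invariant function $\rho$ is $1$ for $\delta\le2\eta$ and $0$ for $\delta\ge3\eta$. For small $\varepsilon>0$, property 1 holds. Finally, rescale the coordinates $x^\pm$, and slow $Z$ down near $Gs$ so that it extends smoothly by zero. ∎

Put $X=V/G$, $q=|u|^2-|w|^2$, $\nu=|u||w|$ and $X_t=q^{-1}(t)\subset X$. The flow $(e^tu,e^{-t}w)$ preserves $\nu$. If $\nu(x)>0$, the trajectory of $x$ meets every $X_t$ once. Let $r(x)$ be its point in $X_0$.

**Proposition 3.1.** *There is a homeomorphism $(h,q)\colon X\to X_0\times\mathbb R$ such that $h(\pi(s))=h(\pi(0))=\pi(0)$, and $h=r$ wherever $\nu\ge|q|$ and $\nu>0$.*

*Proof.* We use induction on $\dim V$. On $Y=(S(U)\times W)/G$ consider the proper function $\Psi=|w|^2-f(u)$ and the flow of the field $(-Z,w)$. The function $\Psi$ strictly increases along nonconstant trajectories. The stationary points are the unique minimum $\pi(s)$ and finitely many points $\pi(u)$ with $u\in F$.

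Near such a point $\pi(u)$, the space $Y$ is the orbit space of $G_u$ on $(W\oplus N^-)\oplus N^+$. There $\Psi-\Psi(\pi(u))$ is the function $q$ of this decomposition, and the flow is the one described above. Since $N^+$ contains a copy of $M'_u$ and $u\in F$, this decomposition has a mixed elementary subgroup. So the induction hypothesis provides a map $h$ for it.

Let $a>\min\Psi$ and let $\tau>0$ be small. We trivialize $\Psi$ over $[a-\tau,a+\tau]$. Around each stationary point at level $a$, use $h$ on the small compact set $\{\nu\le\tau,\ |q|\le\tau\}$. Elsewhere use the flow. The two prescriptions agree where $\nu=\tau$.

Thus $\Psi$ is a locally trivial, and hence trivial, fibration over $(\min\Psi,\infty)$. It follows that $\{\Psi\le a\}$ is the closed cone over $\{\Psi=a\}$ with vertex $\pi(s)$. For large $a$, rescaling $u$ and $w$ identifies this pair with
$$\bigl(X_1\cap\{\nu\le1\},\ X_1\cap\{\nu=1\}\bigr).$$

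The set $X_0\cap\{\nu\le1\}$ is also a closed cone, and $r$ identifies the two bases. Define $h\colon X_1\to X_0$ to be $r$ for $\nu\ge1$ and its conical extension for $\nu\le1$. Exchanging $U$ and $W$, define $h$ on $X_{-1}$. Extend by $h(tx)=th(x)$ for $t>0$, and by the identity on $X_0$.

The map $h$ equals $r$ near $X_0\setminus\pi(0)$. It is continuous at $\pi(0)$ because $\nu\circ h\le\max(\nu,|q|)$. So $(h,q)$ is a continuous proper bijection. ∎

Translation along $\mathbb R$ takes $\pi(0)$ to $\pi(s)$. Hence $X$ is an open cone with vertex $\pi(s)$, and Theorem 2.1(2) gives $X\cong N_s/G_s$. This proves Theorem 1.3.

### 3.2. Generating subgroups

**Proposition 3.2.** *Let $V/G$ be a homology manifold.*

1. *If $\dim V\ge3$ and $G$ is not the Poincaré group on $V=\mathbb H$, then $G$ is generated by $G^0$ and the groups $G_v$, $v\ne0$. Equivalently, $S(V)/G$ is simply connected.*
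2. *The group $G$ is generated by $G^0$ and its finite elementary subgroups. In particular, (b) holds.*
3. *Condition (a) holds, and $G$ is generated by its elementary subgroups.*

*Proof.* For finite $G$ this is Theorem 1.1. Let $G$ be infinite, so that $\dim V\ge4$ by Lemma 2.4. We use induction on $\dim V$.

*Part 1.* Suppose first that $\mathfrak g$ is not commutative; we argue as in [5, Proposition 3.1]. An automorphism of a nonzero semisimple algebra has a nonzero fixed vector, so every $g\in G$ commutes with a circle $T\subset G^0$. On a nontrivial weight space of $T$, the operator $g$ is complex linear and has an eigenvector $v$. Then $g\in TG_v$.

Now let $G^0$ be a torus. If $\omega(\xi)\ge6$ for all $\xi\ne0$, the set of weights is $2$-stable in the sense of [5], and the assertion is [5, Theorem 3.5]. Otherwise Lemma 2.5 and induction show that $S(V)/G\simeq S(V')/G$ is simply connected.

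*Part 2* follows from part 1 and the induction hypothesis for the modules $M_v$, $v\neq0$.

*Part 3.* If the algebras $\mathfrak g_v$, $v\ne0$, span $\mathfrak g$, induction applies again. They do span if $\mathfrak g$ has rank at least $2$, since the kernels of two independent weights span a Cartan subalgebra. They also span if the rank is $1$ and some $\mathfrak g_v\neq0$.

In the remaining case $G^0$ is a circle or $\mathbf{SU}_2$, acting on $S(V)$ with finite stabilizers. Then
$$H^i(S(V)/G;\mathbb R)=H^i(BG;\mathbb R)\qquad(i<\dim V-1).$$
As $H^4(BG;\mathbb R)\neq0$, we get $\dim S(V)/G\le4$. This gives (a).

Let $E$ be the normal subgroup generated by the elementary subgroups. By part 2, $G=G^0E$. Suppose that $E$ does not contain $G^0$; then it centralizes $G^0$.

If $G^0$ is a circle, then $H^2(BG;\mathbb R)\ne0$, so $\dim V=4$. If $G^0=\mathbf{SU}_2$, then $\dim V=8$, and $V$ is $\mathbb H^2$ or $S^3\mathbb C^2$. The latter is impossible: it has a noncentral element of order $3$ in a stabilizer $G_v$, and $G_v\subset E$ by induction. In both cases $G^0$ is elementary, a contradiction. ∎

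This proves $1\Rightarrow2$ in Theorem 1.2. It also proves Theorem 1.4. Indeed, a group generated by non-mixed elementary subgroups is a direct product, and Theorem 1.3 does the rest.

For $1\Rightarrow3$, suppose that $G$ is not the Poincaré group on $\mathbb H$. The space $V/G$ is a polyhedron, and its links are homotopy equivalent to the spaces $S(N_v)/G_v$. If $\dim V/G\ge3$, they are simply connected by Proposition 3.2(1). A polyhedral homology manifold is a topological manifold if its links are simply connected or its dimension is at most $2$; see [16, §10.4]. Since $V/G$ is an open cone, Theorem 2.1(2) shows that it is a vector space.

### 3.3. Admissible groups

Call $G$ *admissible* if (a), (b) and (c$_8$) hold. There is then no boundary. By Lemma 2.4, an admissible group is generated by stabilizers of tame vectors. By Proposition 3.2 it is therefore generated by elementary subgroups.

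Let $\Omega$ be the set of elements $g$ of finite stabilizers such that either $\omega(g)=2$, or $\omega(g)=4$ and $g^5=1$. The Poincaré group is generated by elements of order $5$. So an admissible group is also generated by $G^0$ and $\Omega$.

Let $V^t$ be the open set of tame vectors. Condition (c$_8$) says that the complement of $V^t/G$ in $V/G$ has codimension at least $9$. It implies that $V^t$ is $7$-connected. Theorem 2.1(1), Lemma 2.4 and Proposition 3.2 now give:

> **(3.1)** Under (c$_8$), condition (b) holds if and only if $V^t/G$ is simply connected.

For a $G^0$-submodule $B\subset V$ put $c(B)=\dim B/G^0$.

**Lemma 3.3.** *Let $g\in\Omega$.*

1. *The set $G^0V^g$ has codimension at most $\omega(g)$.*
2. *If $B\cap gB=0$, then $c(B)\le\omega(g)$.*
3. *If $B$ belongs to an orthogonal decomposition of $V$ permuted by $G$, and $gB\ne B$, then $c(B)\le2$.*

*Proof.* If $v\in V^g$ has finite stabilizer, then $\mathfrak gv+V^g$ has codimension $\omega(g)$. This gives part 1.

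Let $p$ be the orthogonal projection onto $B$. If $B\cap gB=0$, the linear map $v\mapsto(pv,pg^{-1}v)$ is onto $B\oplus B$. It sends $G^0V^g$ into the set of $G^0$-equivalent pairs, which has codimension $c(B)$. This gives part 2.

For part 3, apply part 2 to $B$ if $\omega(g)=2$, and to $B\oplus g^2B$ otherwise. ∎

### 3.4. Finite groups and irreducible groups

**Proposition 3.3.** *If $G$ is finite and admissible, then $V/G$ is a homology manifold.*

*Proof.* The group is generated by stabilizers with $d(v)\le4$. By Theorem 1.1 it is generated by rotations and by stabilizers that are Poincaré groups.

Let $P$ be one of these Poincaré groups. Let $H$ be another one, or the group generated by a rotation. The pointwise stabilizer $G_w$ of $V^P\cap V^H$ has $d(w)\le8$, so it is a product as in Theorem 1.1. Stabilizers in a group generated by rotations are again generated by rotations [2]. Hence $P$ is one of the Poincaré factors of $G_w$, and $(V^H)^\perp$ is orthogonal to $(V^P)^\perp$. So $G$ itself is a product as in Theorem 1.1. ∎

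**Proposition 3.4.** *If $G$ is irreducible and admissible, and $G^0\ne1$ is a torus, then $V/G$ is a homology manifold.*

*Proof.* By (c$_8$) we may assume $\dim V/G>8$. If $V$ were $G^0$-isotypic, (a) would give $\dim V\le6$. So some $g\in\Omega$ moves an isotypic component $\mathbb C^m$. Lemma 3.3 gives $2m-1\le2$. Hence $V=\mathbb C^n$, and $G$ permutes the coordinate lines transitively.

We use the space $R$ and the classes from §2.2. Let $\ell(g)$ be $n$ minus the number of cycles of $g$ on the lines. A cycle of length $j$ contributes at least $j-1$ more to the rank of $1-g$ on $\mathbb C^n$ than to its rank on $\mathbb R^n$. Therefore
$$\omega(g)\ge\ell(g)+\operatorname{rk}(1-g)|_R .$$

Suppose that there are several classes. An element $g\in\Omega$ that moves a class is nontrivial on $R$. By the inequality, it induces a transposition. Such an element exists, so the classes are singletons. Every element of $\Omega$ now induces the identity or a transposition, so $G$ induces $S_n$.

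By (a), some three of the vectors $\bar e_i$ are dependent, and hence any three are. So $\dim R=2$, and $S_n$ is a quotient of a subgroup of $\mathbf O_2$. This forces $n\le3$, contrary to our assumption.

Thus there is one class, and $K=G^0$ in Lemma 2.5. We get $V/G\cong V'/G'$ with $G'$ finite. Condition (c$_8$) is topological, so $G'$ is admissible by (3.1). Apply Proposition 3.3. ∎

**Proof of Theorem 1.5.** Suppose that there is a sequence of such groups with $D=\dim V\to\infty$. We pass to subsequences without comment. The irreducible $G^0$-submodules of $V$ are conjugate under $G$ up to isomorphism. Let $U$ be one of them.

**Case 1: $\dim U$ is bounded.**

If $V$ is isotypic, then $\dim\mathfrak g$ is bounded and $\operatorname{rk}\xi\to\infty$ for $\xi\neq0$, contrary to (a). So we can group the isotypic components into blocks $B_1,\dots,B_k$, $k\ge2$, that are permuted primitively by $G$.

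Some $g\in\Omega$ moves a block, so $c(B_i)\le2$. Each block thus has at most two irreducible summands, and $k\to\infty$. Among the blocks moved by $g$, we can choose at least a third whose images are not among those chosen. By Lemma 3.3(2), $g$ moves at most $12$ blocks.

By Jordan's theorem [17, §3.3], a primitive group of large degree with such an element contains $A_k$. Only boundedly many simple ideals act on a given block. Hence each simple ideal acts nontrivially either on exactly one block or on all blocks.

Let $\mathfrak l_i$ be the sum of the simple ideals acting only on $B_i$, and $L_i$ the corresponding connected group. By Lemma 2.4, $B_i/L_i$ has no boundary. For $\xi\in\mathfrak g$ with component $\xi_i\in\mathfrak l_i$, put
$$\omega_i(\xi)=\operatorname{rk}\xi|_{B_i}-\operatorname{rk}\operatorname{ad}\xi_i .$$

We claim that $\omega_i(\xi)>0$ if $\xi-\xi_i$ is nonzero on $B_i$. Let $T$ be the torus generated by $\xi-\xi_i$ on $B_i$. If the claim fails, (2.2) shows that the principal stabilizer of $L_iT$ contains a circle $T'$. The normal subgroup $L_iT'$ then has the same orbits as $L_i$, and its principal stabilizer is nontrivial. By Lemma 2.4 its orbit space has boundary. But $d(v)$ depends only on the quotient metric, since $N_v/G_v$ is the tangent cone and $N_v^{G_v}$ is its maximal Euclidean factor. So $B_i/L_i$ has boundary, a contradiction.

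The simple ideals acting on all blocks have bounded total dimension. If $\xi$ has a nonzero component in one of them, then $\omega(\xi)\ge k-O(1)$. By (a), there are no such ideals.

So $G^0$ acts on $B=B_1$ as the product of $L=L_1$ and a central torus, and $L$ is nontrivial on each summand of $B$. If $B$ is irreducible, the torus has dimension at most $1$. Otherwise $G^0$ is transitive on a simply connected product of two spheres, and hence so is $L$. In both cases $\dim B/L\le3$.

For the action of $L$ on $B$, choose $v$ with $\mathfrak l_v\ne0$ and $\dim M_v$ minimal. Then $L_v$ has finite stabilizers on $S(M_v)$, so it has rank $1$. By (2.2), $d(v)=\omega(\xi)-1\ge3$ for $0\neq\xi\in\mathfrak l_v$. It follows that $v=0$, $\mathfrak l=\mathfrak{su}_2$ and $\dim B=6$. But a real $\mathfrak{su}_2$-module without zero weights has dimension divisible by $4$. This is a contradiction.

**Case 2: $\dim U\to\infty$.**

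Let $\mathfrak g_U$ be the image of $\mathfrak g$ on $U$. We first show that
$$\dim U\le4\dim\mathfrak g_U.\tag{3.2}$$
If $U\ne V$, some $g\in\Omega$ moves $U$. Then $c(U)\le4$, which gives (3.2).

Suppose $U=V$ and $D>4\dim\mathfrak g$. By Lemma 2.1, $\operatorname{rk}\operatorname{ad}\xi\le\frac12\operatorname{rk}\xi$. So $\omega(\xi)\le6$ implies $\operatorname{rk}\xi\le12$ and $\operatorname{rk}\operatorname{ad}\xi\le6$. By (a), the simple ideals have bounded rank. Lemma 2.1 then bounds $D$, a contradiction.

Let $\mathfrak k$ be a simple ideal of largest dimension, chosen to act nontrivially on $U$. An irreducible constituent of $U\otimes\mathbb C$ has the form $A\otimes A'$, where $A$ is an irreducible $\mathfrak k$-module. At most $\log_2\dim A'$ other simple ideals act on $U$, and the centre of $\mathfrak g_U$ has dimension at most $1$. So (3.2) gives $\dim\mathfrak k\to\infty$ and $\dim A=O(\dim\mathfrak k)$.

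Thus $\mathfrak k$ is $\mathfrak{so}_n$, $\mathfrak{su}_n$ or $\mathfrak{sp}_n$ with $n\to\infty$. Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$ accordingly. Up to duality, $A$ is natural or quadratic.

Let $\xi_0\in\mathfrak k$ be, respectively, a generator of the rotations of one plane, $\operatorname{diag}(i,-i,0,\dots)$, or $\operatorname{diag}(i,0,\dots)$. Its real rank on $\mathbb F^n$ is $2$, $4$ or $4$. The rank of $\operatorname{ad}\xi_0$ is $2n-4$, $4n-6$ or $4n-2$. On each real irreducible module of quadratic type, its rank is at most $\operatorname{rk}\operatorname{ad}\xi_0+2$.

*Case 2.1: $A$ is quadratic.*

By (3.2), $\dim A'$ is bounded, so $\dim\mathfrak g_U=\dim\mathfrak k+O(1)$. As a $\mathfrak k$-module, $U$ is a sum of $m$ copies of an irreducible space of $n\times n$ matrices, of real dimension $(1+o(1))\dim\mathfrak k$.

If $U\ne V$, then $c(U)\le4$ forces $m=1$. But the singular values are then invariants, so $c(U)\to\infty$. If $U=V$ and $m=1$, then $\omega(\xi_0)\le2$, contrary to Lemma 2.4.

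If $U=V$ and $m\ge2$, let $\xi$ have a nonzero component $a\in\mathfrak k$. Lemma 2.2 gives
$$\omega(\xi)\ge(1-o(1))\,\sigma(a)\dim\mathfrak k-O(1)\to\infty,$$
contrary to (a).

*Case 2.2: $A$ is natural.*

We have $\mathfrak kV=\operatorname{Hom}_{\mathbb F}(\mathbb F^m,\mathbb F^n)$, and $\omega(\xi_0)\ge4$ gives $m\ge n$.

Suppose $U\ne V$. Counting singular values shows that $U$ contains at most four copies of $\mathbb F^n$. So exactly one $G$-conjugate of $\mathfrak k$ acts on $U$, and the $G$-translates of $\mathfrak kV$ form an orthogonal decomposition of $V$. Since $c(\mathfrak kV)\ge n$, Lemma 3.3(3) shows that $\mathfrak kV$ is $G$-invariant.

In all cases, then, $V=\mathfrak kV$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak l$, where $\mathfrak l$ lies in the algebra $\mathfrak u(m,\mathbb F)$ of skew-Hermitian matrices. An element $\xi=(a,b)$ acts by $v\mapsto av-vb$. With $\varepsilon=\|p_a-p_b\|$ we have
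$$\operatorname{rk}\xi=D\,(1-\langle p_a,p_b\rangle)=\tfrac D2\bigl(\sigma(a)+\sigma(b)+\varepsilon^2\bigr).$$
By Lemma 2.2, $\operatorname{rk}\operatorname{ad}a\le(D/2+\kappa n)\sigma(a)$ for an absolute constant $\kappa$. Also $\sigma(a)\le\sigma(b)+2\varepsilon$. Since $D\ge n^2$, we have $D\varepsilon^2/2-2\kappa n\varepsilon\ge-2\kappa^2$. Therefore
$$\omega(\xi)\ge(D/2-\kappa n)\,\sigma(b)-\operatorname{rk}\operatorname{ad}b-2\kappa^2 .$$
If $b$ is not scalar on the natural complex module, then $D\sigma(b)\ge n/2$. So (a) yields:

> **(3.3)** If $\operatorname{rk}\operatorname{ad}b\le\theta D\sigma(b)$ for all $b\in\mathfrak l$, with a fixed $\theta<1/2$, then $\mathfrak l$ consists of scalars.

*Suppose $U=V$.* Then $\mathfrak l$ is irreducible on $\mathbb F^m$, so it does not consist of scalars. An irreducible complex constituent is a tensor product of modules of the simple ideals $\mathfrak k_1,\mathfrak k_2,\dots$ of $\mathfrak l$. Let their dimensions be $d_1\ge d_2\ge\dots$. Then
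$$\sum_{i\ge2}\dim\mathfrak k_i\le\sum_{i\ge2}d_i^2\le\prod_i d_i\le2m=o(D).$$
By Lemma 2.1, the ideal $\mathfrak k_i$ contributes at most $2\sigma(b)\dim\mathfrak k_i$ to $\operatorname{rk}\operatorname{ad}b$. So (3.3) forces $\dim\mathfrak k_1\ge D/5$. Since $\dim\mathfrak k_1\le\dim\mathfrak k$, we get $m=O(n)$. Hence $d_1=O(\sqrt{\dim\mathfrak k_1})$, so $\mathfrak k_1$ is classical and its module is natural up to duality.

Let $b_1\in\mathfrak k_1$ be the component of $b$. The function $p_b$ is a convex combination of translates of $p_{b_1}$ and of its mirror image, so $\sigma(b_1)\le\sigma(b)$. Lemma 2.2 and (3.3) now give $2\dim\mathfrak k_1\ge(1-o(1))D$. Thus $m\sim n$ and $\dim\mathfrak k_1\sim\dim\mathfrak u(m,\mathbb F)$.

A classical simple subalgebra of $\mathfrak u(m,\mathbb F)$ that acts by copies of its natural module and its dual is either the whole derived algebra or has at most $\frac12+o(1)$ of its dimension. So $\mathfrak k_1$ is the whole derived algebra, and $m=n$. But then $\omega(\xi_0,\xi_0)\le2$, contrary to Lemma 2.4.

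*Suppose $U\ne V$.* Then $\mathbb F^m$ is a sum of $\mathfrak l$-submodules of dimension at most $4$. If $b$ is nonscalar on $j$ of them, then $\operatorname{rk}\operatorname{ad}b\le36j$ and $\sigma(b)\ge j/2m$. By (3.3), $\mathfrak l$ consists of scalars.

Every $g\in G$ normalizes $\mathfrak k$. So it acts by $v\mapsto\beta v\gamma^{-1}$, where the isometries $\beta,\gamma$ are both linear or, for $\mathbb F=\mathbb C$, both antilinear. By irreducibility there are $g\in\Omega$ and $e\in\mathbb F^m$ with $e$ and $\gamma e$ independent over $\mathbb F$. Choose $e_1,\dots,e_5$ independent over $\mathbb F$ and $\mathbb F$-orthogonal to $e$, $\gamma e$ and $\gamma^{-1}e$. Every $v\in G^0V^g$ satisfies
$$\operatorname{Re}\langle ve,ve_i\rangle=\operatorname{Re}\langle v\gamma e,v\gamma e_i\rangle\qquad(i=1,\dots,5).$$

The vector $e$ is not in the span of $\gamma e$, the $e_i$ and the $\gamma e_i$. So these are five independent affine equations on $ve$, unless the vectors $ve_i$ are dependent. The latter happens in codimension at least $n-4$. Hence $G^0V^g$ has codimension at least $5$, contrary to Lemma 3.3(1).

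This proves Theorem 1.5. ∎

### 3.5. The general case

It remains to prove $2\Rightarrow1$ in Theorem 1.2. Put $C=\max(8,C_0)$, let $G$ satisfy (a), (b) and (c$_C$), and use induction on $\dim V$.

Let $G$ be irreducible. If $G^0$ is commutative, apply Proposition 3.3 or 3.4. Otherwise $d(0)\le C_0$ by Theorem 1.5, so the vector $0$ is tame.

Now let $V=U\oplus W$ with $U,W\ne0$. If there is no mixed elementary subgroup, then $G$ is the direct product of a subgroup of $\mathbf O(U)$ and a subgroup of $\mathbf O(W)$. The functions $\omega$ are nonnegative and additive, so both factors satisfy (a) and (b). They also satisfy (c$_C$), and induction applies.

If there is a mixed elementary subgroup, then $V/G\cong N_s/G_s$ by Theorem 1.3. We have $\dim M_s<\dim V$, and the slice inherits (c$_C$). So it suffices to prove the following lemma.

**Lemma 3.4.** *The representation of $G_s$ in $N_s$ satisfies (a) and (b).*

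*Proof.* Let $O\subset N_s$ be a small open ball centred at $s$, and put $O^t=O\cap V^t$. Both $O/G_s$ and $V/G$ are open cones with vertex $\pi(s)$, so their truncations form two interlaced neighbourhood bases. The tame locus is defined topologically, so truncation does not change its homotopy type. Hence the inclusion
$$j\colon O^t/G_s\to V^t/G$$
is a weak homotopy equivalence. Condition (b) now follows from (3.1).

For (a) we use real cohomology. Since $V^t$ is $7$-connected, $H^4_G(V^t)=H^4(BG)$ is the space of $G$-invariant quadratic forms on $\mathfrak g$. The same holds for $G_s$ and $O^t$.

*Step 1: the map $H^4(V^t/G)\to H^4_G(V^t)$ is zero.*

Let the form $Q$ be in its image, and let $\xi\ne0$ satisfy $\omega(\xi)\le6$. Let $T_1$ be the closure of $\exp\mathbb R\xi$, and choose a maximal torus $T=T_1\times T_2$.

If $v\in V^\xi$ is not tame, then (2.2) gives
$$9\le d(v)\le\dim M_v^\xi+5 .$$
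The stratum of $v$ meets $V^\xi$ in codimension $\dim M_v^\xi\ge4$. Hence $Y=V^\xi\cap V^t$ is nonempty and $2$-connected. So $H^i(BT_2)\to H^i_{T_2}(Y)$ is injective for $i\le2$.

The torus $T_1$ acts trivially on $Y$, so
$$H_T^*(Y)=H^*(BT_1)\otimes H^*_{T_2}(Y).$$
A class that comes from $V^t/G$ lies in $1\otimes H^4_{T_2}(Y)$. Therefore the components of $Q|_{\mathfrak t}$ in $H^4(BT_1)$ and in $H^2(BT_1)\otimes H^2(BT_2)$ vanish. In particular, $Q(\xi,\mathfrak t)=0$.

By invariance, $Q(\xi,[\mathfrak t,\mathfrak g])=0$ as well. So $\xi$ lies in the kernel of $Q$. Condition (a) for $G$ gives $Q=0$.

*Step 2: the algebras $\mathfrak g_x$, $x\in O^t$, span $\mathfrak g_s$.*

Their span $\mathfrak e$ is the Lie algebra of a closed connected normal subgroup $E\subset G_s$. The group $G_s/E$ acts on $O^t/E$ with finite stabilizers, so
$$H^4_{G_s/E}(O^t/E)=H^4(O^t/G_s).$$
An invariant positive definite form on $\mathfrak g_s/\mathfrak e$ thus defines a class in $H^4(O^t/G_s)$. Its image in $H^4_{G_s}(O^t)$ is the same form, lifted to $\mathfrak g_s$.

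Since $j$ is a weak equivalence, this class comes from $V^t/G$. By Step 1 the form is zero. Hence $\mathfrak e=\mathfrak g_s$.

By Proposition 3.2, each $\mathfrak g_x$ with $x$ tame is spanned by elements with $\omega\le6$. This proves (a). ∎

If $G^0$ is commutative, the same is true of every group met in the induction. Theorem 1.5 is then not used, and $C=8$ suffices. The proof of Theorem 1.2 is complete.

## References

[1] M. A. Mikhailova, On the quotient space modulo the action of a finite group generated by pseudoreflections, *Math. USSR-Izv.* 24 (1985), 99–119.

[2] C. Lange, Characterization of finite groups generated by reflections and rotations, *J. Topol.* 9 (2016), 1109–1129.

[3] C. Lange, When is the underlying space of an orbifold a manifold?, *Trans. Amer. Math. Soc.* 372 (2019), 2799–2828.

[4] O. G. Styrt, On the orbit space of a compact linear Lie group with commutative connected component, *Trans. Moscow Math. Soc.* (2009), 171–206.

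[5] O. G. Styrt, Topological and homological properties of the orbit space of a compact linear Lie group with commutative connected component, arXiv:1607.06907.

[6] A. Ayzenberg, V. Gorchakov, Toric orbit spaces which are manifolds, arXiv:2302.02058.

[7] O. G. Styrt, On the orbit space of a three-dimensional compact linear Lie group, arXiv:1411.7963; Topological and homological properties of the orbit space of a simple three-dimensional compact linear Lie group, arXiv:2205.02067.

[8] O. G. Styrt, On the orbit space of an irreducible representation of the special unitary group, arXiv:1411.5972; On the orbit spaces of irreducible representations of simple compact Lie groups of types B, C, and D, arXiv:1411.6225.

[9] E. M. Andreev, E. B. Vinberg, A. G. Elashvili, Orbits of greatest dimension in semi-simple linear Lie groups, *Funct. Anal. Appl.* 1 (1967), 257–261.

[10] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

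[11] M. A. Armstrong, Calculating the fundamental group of an orbit space, *Proc. Amer. Math. Soc.* 84 (1982), 267–271.

[12] K. W. Kwun, Uniqueness of the open cone neighborhood, *Proc. Amer. Math. Soc.* 15 (1964), 476–479.

[13] K. H. Mayer, $G$-invariante Morsefunktionen, *Manuscripta Math.* 63 (1989), 99–114.

[14] B. Wilking, Positively curved manifolds with symmetry, *Ann. of Math.* 163 (2006), 607–668.

[15] W. Spindeler, Nonnegatively curved quotient spaces with boundary, arXiv:1510.01908.

[16] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[17] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
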